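# Online Bin Packing with Sublinear Advice: The Exact Number of Extra Bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online bin packing with sublinear advice and determine exactly how many extra bins per item it requires. Let $\gamma=(\sqrt2-1)/4\approx0.1036$. For every $\varepsilon>0$, we give an algorithm that reads a constant number of advice bits and opens at most $\mathrm{OPT}+(\gamma+\varepsilon)n+O(1)$ bins on every sequence of $n$ items. Conversely, a guarantee of $\mathrm{OPT}+(\gamma-\varepsilon)n$ requires $\Omega(n)$ bits. On sequences with at most two items per optimal bin on average, this gives a tight competitive ratio of $(1+\sqrt2)/2$. On arbitrary sequences, the algorithm has a ratio below $4/3$, as conjectured to be possible by Boyar, Kamali, Larsen and López-Ortiz. Finally, we show that the best ratio for arbitrary sequences is strictly larger than $(1+\sqrt2)/2$.

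## 1 Introduction

In online bin packing, items with sizes in $(0,1]$ arrive one at a time. Each must be assigned, immediately and permanently, to a bin of capacity 1, and the cost is the number of bins used. With no information about the future, the best asymptotic competitive ratio lies between $1.54278$ [4] and $1.57829$ [3]. See [11] for recent work on this gap.

The advice model [5, 7] measures the value of information about the future. An oracle sees the whole input and passes some bits to the algorithm. Reading $b$ bits amounts to running $2^b$ online algorithms and keeping the best packing.

Boyar, Kamali, Larsen and López-Ortiz [6] introduced advice to bin packing. They obtained a ratio of $3/2$ with $\log n+o(\log n)$ bits and a ratio of $4/3+\varepsilon$ with $2n+o(n)$ bits. They also proved that any ratio below $9/8$ requires linear advice, and conjectured that sublinear advice suffices for a ratio below $4/3$. Renault, Rosén and van Stee [13] reached $1+\varepsilon$ with $O(\frac1\varepsilon\log\frac1\varepsilon)$ bits per item. Angelopoulos et al. [1] achieved $1.47012+\varepsilon$ with constant advice and raised the lower bound for sublinear advice to $7/6$. Mikkelsen [12] raised it further, to $4-2\sqrt2\approx1.1716$. Fekete et al. [8] showed that four bits suffice to beat every algorithm without advice.

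These lower bounds have a common form. They use sequences with $n=2\,\mathrm{OPT}$ and force a constant fraction of the items to be misplaced, so that the cost is $\mathrm{OPT}+\Omega(n)$. In this paper, we find the best constant in the last term, taken over all sequences.

### 1.1 Model

We use the advice-on-tape model, as in [6]. We write $\mathbb A(\sigma)$ and $\mathrm{OPT}(\sigma)$ for the costs of an algorithm $\mathbb A$ and of an optimal packing on a sequence $\sigma$.

**Definition 1.** An online algorithm with advice packs each item using only the items seen so far and a tape written by an oracle that knows $\sigma$. It has *advice complexity* $b(n)$ if it reads at most $b(n)$ bits on sequences of length at most $n$. It is *$c$-competitive* if $\mathbb A(\sigma)\le c\,\mathrm{OPT}(\sigma)+O(1)$ for all $\sigma$. It has *regret rate* $r$ if $\mathbb A(\sigma)\le\mathrm{OPT}(\sigma)+rn+O(1)$ for all $\sigma$, where $n$ is the length of $\sigma$.

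Throughout, $\gamma=(\sqrt2-1)/4$, and terms written $O(1)$ may depend on $\varepsilon$.

### 1.2 Contribution

Our main result is that $\gamma$ is the exact threshold for the regret rate. Constant advice achieves every rate above $\gamma$, with no restriction on item sizes, while every rate below $\gamma$ needs linear advice.

The upper bound is proved bin by bin. An optimal bin with two items costs the algorithm at most $2\gamma$ extra bins, one with three items at most $0.31$, and any other at most $0.33$. This has two consequences for the competitive ratio. First, on sequences with $n\le2\,\mathrm{OPT}$, the threshold between constant and linear advice is exactly $(1+\sqrt2)/2\approx1.20711$. This class contains all sequences with items larger than $1/3$. Second, the ratio on arbitrary sequences is at most $1.33+\varepsilon$, which confirms the conjecture of [6].

We do not determine the best ratio for arbitrary sequences. We do show that it is not $(1+\sqrt2)/2$: a ratio of $1.20712$ already requires linear advice.

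The algorithm rests on the observation that constant advice reduces the uncertainty about an item to a choice between two rounded sizes. The frequencies of the two outcomes are known, and the outcome becomes known soon after the item is packed. We solve a linear program whose configurations branch on this outcome, and bound its value by moving dual weight between the two outcomes.

Several ingredients are due to others. We use linear grouping [9] and the idea of a configuration program [10]. Describing an approximate packing by advice appears in [6, 13], and doing so with constantly many bits in [1]. Lemma 2 is a form of the regularity lemma for words [2]. Our lower bounds build on the binary search adversary of [6], and on the biased bits and martingale method of [12].

## 2 An Algorithm with Constant Advice

Fix $\varepsilon>0$ and a packing $P$ of the input. We choose an integer $k\ge2$, large in terms of $\varepsilon$, and then a small $\delta>0$ with $1/\delta$ an integer. Let
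$$h=k^2,\quad G=60h^2,\quad K=G+\frac1\delta,\quad R=\frac h\delta,\quad Q=\frac{hRK^2}{\delta},\quad I=\frac{2K^2}{\delta^2},\quad T=Q^I .$$

**Very small items.** Items smaller than $1/h$ are packed by Next-Fit into containers of size $1/k$. Each container is treated as an item of size $1/k$ when it is opened. If a bin of $P$ holds volume $v$ of such items, replace them by $\lfloor kv\rfloor$ containers. This does not increase the number of items in the bin.

A total volume $V\le|P|$ produces at most $kV+2V+1$ containers. Hence at most $3|P|+1$ containers remain, and they fit in $3|P|/k+2$ additional bins. From now on, all items have size at least $1/h$.

**Phases.** We may assume $n>T$. The oracle picks the largest $\ell=a2^j$, with integers $1\le a\le T$ and $j\ge0$, such that $(T+1)\ell\le n$. It writes $a$ and $j\bmod(T+1)$ on the tape.

For each $j'$ in this residue class, the algorithm runs a fresh copy of the procedure below on positions $a2^{j'}+1,\dots,(T+1)a2^{j'}$. These ranges are disjoint. An item gets its own bin if it lies in no range, has no usable instruction, or does not fit where it is sent.

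At most $3n/T+T+1$ items lie outside the range for $j'=j$, and each opens at most one bin. We may therefore assume that the input consists of $T$ *phases* of a known length $\ell$, so that $n=T\ell$.

**Rounding.** The *thresholds* are the multiples of $1/G$ in $(0,1]$, together with every $\lceil\delta n\rceil$-th smallest item size. There are at most $K$ of them. The *rounded size* $\hat x$ of an item $x$ is the smallest threshold that is at least $x$. The algorithm never learns the thresholds and refers to them only by their indices.

After each phase, the algorithm sorts the items of that phase and cuts them into at most $T$ blocks of at most $\lceil\ell/T\rceil$ consecutive items. The largest item of a block is the *marker* of the items in that block. The advice gives the index of the rounded size of every marker.

An item $x$ is *regular* if its marker has rounded size $\hat x$ and so does some marker of an earlier phase. The first condition can fail in at most $K$ blocks per phase. Among the remaining items, the second fails in at most one phase per threshold. So at most $2K\ell+KT\le2\delta n+O(1)$ items are irregular.

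The *landmarks* of a phase are the following numbers in $[0,1]$:

- the multiples of $1/G$;
- the markers of earlier phases;
- the numbers $1-s$ and $(1-s)/2$, where $s$ is a sum of at most $h$ earlier markers.

They are known when the phase starts, and they cut $(0,1]$ into a bounded number of intervals of the form $(l,r]$.

**Lemma 1.** *The regular items of a phase that lie in one interval have at most two different rounded sizes.*

*Proof.* Suppose that $x,y,z$ are regular and $\hat x<\hat y<\hat z$. Some earlier marker $m$ has $\hat m=\hat y$. Then $x\le\hat x<m\le\hat y<z$, so the landmark $m$ separates $x$ from $z$. ∎

The advice gives each interval of each phase a *label* $(\theta^-,\theta^+)$, consisting of the smallest and largest rounded size of its regular items. If it has none, both are the smallest multiple of $1/G$ that is at least its right endpoint. In either case, $\theta^-$ and $\theta^+$ lie in one cell $(i/G,(i+1)/G]$.

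An item inherits the label of its interval. It is *low* if $\theta^-<\theta^+$ and its marker has rounded size $\theta^-$, and *high* otherwise. Thus a regular item has rounded size $\theta^-$ if it is low and $\theta^+$ if it is high. The algorithm knows the label of an item on arrival, and knows whether it is low at the end of the phase. We call these two pieces of information the *symbol* of the item.

**Lemma 2.** *For some $i<I$, the following holds. Cut the input into $Q^i$ equal* epochs *and each epoch $E$ into $Q$ equal* slots $S$. *If $N(\cdot,a)$ counts the occurrences of symbol $a$, then*
$$\sum_E\sum_{S\subseteq E}\sum_a\bigl|N(S,a)-N(E,a)/Q\bigr|\le\delta n .$$

*Proof.* Cut the input into $Q^i$ equal parts, and let $F_i\in[0,1]$ be the average squared Euclidean norm of their symbol frequency vectors. Then $F_{i+1}-F_i$ is the average squared distance between the vector of a part at level $i+1$ and that of its parent. For some $i<I$, this is at most $1/I$. There are at most $2K^2$ symbols, so by Cauchy–Schwarz the average $\ell_1$ distance is at most $\sqrt{2K^2/I}=\delta$. ∎

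The *context* of an item consists of its epoch and its label. For each context $c$ that occurs, let $n_c$ be its number of items and $q_c$ the fraction of them that are low. We have $\theta_c^-\ge1/h$ and $\theta^+_c-\theta^-_c\le1/G$. Hence, for any $m\le h$ contexts and any $j\le m$,
$$\sum_{i\ne j}\theta^+_{c_i}\le\sum_{i=1}^m\theta^-_{c_i}.\tag{1}$$

**Definition 2.** A *list* is a sequence $(c_1,\dots,c_m)$ of contexts with non-decreasing epochs. It is *safe for* $s\in\{\theta^-_{c_1},\theta^+_{c_1}\}$ if $m=1$ or one of the following holds:

- (S1) $s+\theta^+_{c_2}+\dots+\theta^+_{c_{m-1}}+\theta^-_{c_m}\le1$;
- (S2) $m=3$, $c_2=c_3$, and $s+2\theta^-_{c_2}\le1$.

A *plan* is a pair of lists with the same first context $c$, where the *low list* is safe for $\theta^-_c$ and the *high list* is safe for $\theta^+_c$.

A safe list has at most $h$ entries. By (1), deleting any entry leaves contexts with $\sum\theta^+\le1$.

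A plan $\pi$ starting with $c$ uses its low list with probability $q_c$ and its high list otherwise. Let $a_{\pi,c'}$ be the expected number of entries equal to $c'$, and define
$$\mathrm{LP}=\min\Bigl\{\sum_\pi x_\pi\;:\;\sum_\pi a_{\pi,c}\,x_\pi=n_c\text{ for all }c,\ x\ge0\Bigr\}.$$
Plans with one entry make this program feasible. The oracle takes a basic optimal solution, which uses at most $Q^iK^2$ plans.

Cut each epoch into $R$ *rounds* of $Q/R$ slots. For every plan $\pi$ in use and every offset $o\in\{0,\dots,R-h\}$, form a tree with a root for the first entry $c$ and two paths for the remainders of the two lists. A node for the $j$th entry of a list is served in round $o+j$ of that entry's epoch. So every node is served strictly after its parent.

The *demand* $d_v$ of a node is $x_\pi/R$ at the root, $q_cx_\pi/R$ on the low path, and $(1-q_c)x_\pi/R$ on the high path. In any round, the nodes with context $c$ have total demand at most $n_c/R$. The oracle can therefore give each such node $\lfloor d_vQ/n_c\rfloor$ slots of its round, disjointly. The node *receives* the items of context $c$ in those slots.

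The advice describes the trees and this assignment. In total, it has $2^{\mathrm{poly}(1/\varepsilon)}$ bits, independently of $n$. The algorithm serves an item as follows.

- If a root receives the item, open a new bin for it. At the end of the phase, move the bin to the first node of the low or high path, according to the item.
- If another node receives the item, put it in a bin waiting at that node, opening a new bin if none is waiting. Then move the bin to the next node of the path, if there is one.
- If no node receives the item, give it its own bin.

An item that does not fit gets its own bin, and the bin it was sent to moves on regardless.

**Lemma 3.** *The algorithm opens at most $\mathrm{LP}+O(h\delta n)+O(1)$ bins.*

*Proof.* We first show that all items sent to a bin fit, provided they are regular. This follows from (1) if the bin misses an entry of its list. So let it receive items $x_1,\dots,x_m$, one for each entry, with $m\ge2$. They come from different phases, and the list is safe for $\hat x_1$. Let $y_j$ be the marker of $x_j$, so that $x_j\le y_j\le\hat x_j$.

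Under (S1), the number $\Lambda=1-y_1-\dots-y_{m-1}$ is a landmark in the phase of $x_m$, and $\Lambda\ge\theta^-_{c_m}$. The interval of $x_m$ contains a regular item of size at most $\theta^-_{c_m}$. Hence the whole interval lies in $(0,\Lambda]$, and $x_m$ fits. Under (S2), the same argument with the landmark $(1-y_1)/2$ applies to both $x_2$ and $x_3$.

So each irregular item causes at most $h$ additional bins. It remains to count the other bins.

For a node $v$ with context $c$, compare the numbers of low and high items it receives with $q_cd_v$ and $(1-q_c)d_v$. Let $\Delta$ be the sum of all the absolute differences. There are at most $2hRQ^iK^2$ nodes, and rounding to whole slots changes each demand by at most $n/Q^{i+1}$. With Lemma 2, this gives $\Delta\le3\delta n$.

The roots open at most $\mathrm{LP}+\Delta$ bins. Any other node opens bins only when it receives more items than its parent sends bins. These two numbers both have the nominal value $d_v$, so at most $2\Delta$ bins are opened in this way. Finally, the total demand is at least $(1-\delta)n$, so at most $\delta n+\Delta$ items are received by no node. ∎

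## 3 The Cost of the Algorithm

By duality, there are weights $w_c$ with $\mathrm{LP}=\sum_cn_cw_c$ such that every plan has expected weight at most 1. In particular, any collection of contexts with $\sum\theta^+\le1$ has weight at most 1.

We may assume that $w_c\ge0$. Indeed, delete the entries of negative weight from a plan. If the first entry survives, the result is a plan. Otherwise, each of the two lists has $\sum\theta^+\le1$. So replacing negative weights by zero preserves feasibility.

Let $V_c$ be the largest weight of a list that starts with $c$ and is safe for $\theta^+_c$. Such a list can serve as both lists of a plan, so $V_c\le1$. We will choose a *multiplier* $\mu_c\in[0,1]$ for each context, and define its *tax* as $t_c=\mu_c(1-V_c)$. An item inherits $w$, $\mu$ and $t$ from its context. Its *charge* is
$$\mathrm{ch}(x)=\begin{cases}t_c&\text{if $x$ is high},\\-t_c(1-q_c)/q_c&\text{if $x$ is low}.\end{cases}$$
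The charges in each context have a non-negative sum, and $\mathrm{ch}(x)\le t(x)$.

Omit the $\lceil\delta n\rceil$ largest items, and give every other item the place in $P$ of the item $\lceil\delta n\rceil$ ranks above it. Then omit the irregular items. The result is a packing $\hat P$ that is feasible for the rounded sizes, and no bin has gained items. For a non-empty bin $B$ of $\hat P$, let
$$e=w(B)-1,\qquad X(B)=e+\sum_{x\in B}\mathrm{ch}(x).$$
Since $w(x)+\mathrm{ch}(x)\le2$ for every item,
$$\mathrm{LP}\le\sum_{B\in\hat P}\bigl(1+X(B)\bigr)+O(\delta n)+O(1).\tag{2}$$
Our goal is to choose the multipliers so that $X(B)\le g(|B|)$, where
$$g(1)=0,\qquad g(2)=2\gamma,\qquad g(3)=0.31,\qquad g(m)=0.33\quad(m\ge4).$$

**Lemma 4.** *Let $B$ consist of $x_1,\dots,x_m$, in order of arrival.*

1. *For every $x\in B$, we have $e\le w(x)$.*
2. *If a list of weight $U$ starts with the context of $x\in B$ and is safe for $\hat x$, then $\mathrm{ch}(x)\le\mu(x)(1-U)$.*
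3. *For every $j>1$, we have $e+\mathrm{ch}(x_1)\le w(x_j)$.*
4. *If $m\le2$, or if $m=3$ and $x_2$ is high, then $e+\mathrm{ch}(x_1)\le(1-\mu(x_1))e$.*

*Proof.* Part 1 follows from (1). For part 2, let $c$ be the context of $x$. If $x$ is high, then $V_c\ge U$. If $x$ is low, use the given list as the low list of a plan. This gives $q_cU+(1-q_c)V_c\le1$, which rearranges to the claim. For part 3, apply part 2 to $B\setminus\{x_j\}$, whose weight is at most 1. For part 4, apply it to $B$ itself, which is safe for $\hat x_1$. ∎

In the rest of this section, size means rounded size. An item is *large* if its size exceeds $1/2$, *medium* if it lies in $(1/3,1/2]$, and *small* otherwise. A small item of size at most $1/6$ is also called *tiny*. All the boundaries we use are multiples of $1/G$, so they never separate $\theta^-_c$ from $\theta^+_c$.

For a large item, we write $u=1-w$, and we have $t\le\mu u$. For an item of size at most $1/j$, where $2\le j\le5$, the list of $j$ copies of its context gives
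$$w\le1/j,\qquad t\le\mu\,(1-jw).\tag{3}$$

Let $\varphi$ be the largest weight of a multiset of contexts with $\sum\theta^+\le1/3$. Taking copies shows that $\varphi\le1/3$. It also shows that small items weigh at most $\varphi$, tiny items at most $\varphi/2$, and items of size at most $1/12$ at most $\varphi/4$. A large item of size at most $2/3$ has $u\ge\varphi$.

By Lemma 4(4), a bin with one item has $X(B)\le0$, and a bin with two items has
$$X(B)\le(1-\mu(x_1))e+t(x_2).\tag{4}$$
If $e>0$ in the latter case, then one of the two items is large, and the other has weight $\eta>u$, with $e=\eta-u$. All taxes chosen below are at most $0.151<2\gamma$, so bins with two items and $e\le0$ need no further attention.

The choice of multipliers depends on $\varphi$. The first case contains the worst sequences.

**Lemma 5.** *If $\varphi\le0.185$, there are multipliers with $X(B)\le g(|B|)$ for all $B$.*

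*Proof.* Small items get multiplier 0. A medium item of weight $\eta$ gets $\mu$ and a large item gets $\nu$, where
$$\mu=\max\Bigl\{0,\ (1+\sqrt2)\eta-\tfrac{\sqrt2}{4}\Bigr\},\qquad\nu=\max\Bigl\{0,\ \sqrt2-\tfrac12-\sqrt2\,u\Bigr\}.$$
Maximizing the resulting quadratics shows that all taxes are at most $0.151$, and that medium items satisfy $w+t\le0.526$.

*Two items, with $e>0$.* If the item that is not large has multiplier 0, then (4) gives $X(B)\le e+u=\eta\le0.185$. Otherwise, neither maximum above is attained at 0. Put $a=\eta-\sqrt2/4$ and $d=u-(2-\sqrt2)/4$. For the two orders of arrival, (4) is at most
$$(1-\mu)(\eta-u)+\nu u=2\gamma-\bigl[(1+\sqrt2)a^2-(1+\sqrt2)ad+\sqrt2d^2\bigr]$$
and
$$(1-\nu)(\eta-u)+\mu(1-2\eta)=2\gamma-\bigl[2(1+\sqrt2)a^2-\sqrt2\,ad+\sqrt2d^2\bigr],$$
respectively. Both bracketed forms have negative discriminant, so $X(B)\le2\gamma$.

*At least three items, at most one of them not small.* If $B$ has a tiny item, Lemma 4(1) gives $X(B)\le\varphi/2+0.151<0.25$. Suppose it has none.

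- If all items are small, then $X(B)\le\varphi$.
- A medium item shares the bin with at most three small ones, so $X(B)\le0.526+3\varphi-1<0.1$.
- A large item shares it with exactly two, so $e\le\min\{0.185,\,0.37-u\}$. The function $\nu u$ increases on $[0,0.185]$, and its slope never exceeds 1. So $e+\nu u$ is largest at $u=0.185$, where it is less than $0.306$.

*At least three items, two of them not small.* Let $S$ be the set of small items in $B$.

Suppose that the other two items are large and medium. Then $S$ has total size below $1/6$, and $w(S)\le3\varphi/4$. This is clear if $|S|=1$. Otherwise, the smallest item of $S$ weighs at most $\varphi/4$, and by (1) the rest weigh at most $\varphi/2$. Apply Lemma 4(2) to the list of the two items outside $S$. The earlier one has charge at most $1-w(B\setminus S)$, so $X(B)\le w(S)+0.151<0.29$.

Suppose instead that both are medium. Then $X(B)\le w(S)+0.052$. If $|S|=1$, then $w(S)\le\varphi$, and $X(B)<0.24$. Otherwise, the smallest item of $S$ is tiny, and by (1) the rest weigh at most $\varphi$. So $X(B)\le3\varphi/2+0.052<0.33$. ∎

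For larger $\varphi$, bins with two items leave some slack, which we use to lower the taxes on medium and large items. Let $\lambda=0.207<2\gamma$, and take parameters from the following table. In each row, $\kappa=\lambda-t_L$.

| Row | Range of $\varphi$ | $\varphi_0$ | $\kappa$ | $t_L$ | $t_M$ | $t_S$ |
|---|---|---|---|---|---|---|
| 1 | $(0.185,\,0.207]$ | 0.185 | 0.117 | 0.090 | 0.097 | 0 |
| 2 | $(0.207,\,0.23]$ | 0.207 | 0.137 | 0.070 | 0.059 | 0.031 |
| 3 | $(0.23,\,1/3]$ | 0.230 | 0.150 | 0.057 | 0.036 | 0.045 |

The multipliers are as follows.

- A large item gets $\nu=\min\{1/2,\,t_L/u\}$, with $\nu=1/2$ if $u=0$.
- A medium item gets $1-\kappa/(w-\varphi_0)$ if $w>\varphi_0+\kappa$, and 0 otherwise.
- A small item gets $1-\lambda/w$ if $w>\lambda$, and 0 otherwise.

We record the resulting bounds. They follow from (3) and the inequality $Az+A'/z\ge2\sqrt{AA'}$. Large items have $t\le t_L$. Put $M=1-2\varphi_0$. A medium item with positive multiplier and $z=w-\varphi_0$ has
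$$t\le M+2\kappa-2z-\kappa M/z.\tag{5}$$
So medium items have $t\le t_M$ and $w+t\le0.507$. In row 3, their multipliers are below $1/2$, so $w+t\le1/2$.

A small item with positive multiplier has
$$t\le1+3\lambda-3w-\lambda/w.\tag{6}$$
The right-hand side increases for $w\le0.26$ and is always below $0.045$. So small items have $t\le t_S$ and $w+t\le0.335$, and in rows 1 and 2 they have $w+t\le0.261$. Items of size at most $1/4$ have $t\le0.0082$ and $w+t\le1/4$. Items of size at most $1/5$ have no tax.

**Lemma 6.** *If $\varphi>0.185$, every bin with two items has $X(B)\le\lambda$.*

*Proof.* Assume $e=\eta-u>0$, and let $\mu$ be the multiplier of the item that is not large. If that item is medium, then $u\ge\varphi_0$. We apply (4) in four cases.

*A medium item is first.* Then $X(B)\le(1-\mu)(\eta-\varphi_0)+t_L\le\kappa+t_L=\lambda$.

*A small item is first.* Since $\mu<1/2$, we have $X(B)\le(1-\mu)(\eta-u)+u/2\le(1-\mu)\eta\le\lambda$.

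*The large item is first and the other is small.* If $\nu=1/2$, then $X(B)\le\eta/2+t(x_2)\le(0.335+0.045)/2$. Otherwise,
$$(1-\nu)(\eta-u)=\eta+t_L-u-t_L\eta/u\le(\sqrt\eta-\sqrt{t_L})^2.\tag{7}$$
As $t_L<\eta\le1/3$, this is below $0.115$, and $X(B)<0.16$.

*The large item is first and the other is medium.* Here $\nu=t_L/u$, because $\varphi_0\ge2t_L$. Put $z=\eta-\varphi_0$. If $\mu=0$, then $X(B)\le z\le\kappa$. Otherwise, we bound (7) by a linear function $\beta z+\beta_0$.

In rows 2 and 3, we have $\varphi_0^2\ge t_L/2$. So the middle expression of (7) decreases for $u\ge\varphi_0$, and we take $\beta=1-t_L/\varphi_0$ and $\beta_0=0$. In row 1, we have $\eta\in[0.3,0.5]$, where $\sqrt\eta\ge0.307+0.8\eta$ by concavity. The last expression of (7) then allows $\beta=0.52$ and $\beta_0=0.002$.

Adding (5) gives
$$X(B)\le\beta_0+M+2\kappa-2\sqrt{(2-\beta)\kappa M}.$$
In the three rows, this is at most $0.2055$, $0.2045$ and $0.2042$. ∎

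**Lemma 7.** *If $\varphi>0.185$, every bin with at least three items has $X(B)\le0.31$.*

*Proof.* Suppose first that $B$ has a tiny item, so that $e\le\varphi/2$. A bin holds at most four items larger than $1/5$, at most three larger than $1/4$, and at most two larger than $1/3$. If it holds a large item, the first two numbers drop by one. So the taxes in $B$ total at most $0.194$, $0.158$ and $0.1432$ in the three rows. In each row, adding $\varphi/2$ gives less than $0.31$.

Now suppose that all items exceed $1/6$. There are four cases.

*Only small items.* With three items, $X(B)\le3(0.335)-1$. With four, one has size at most $1/4$, and $X(B)\le3(0.335)+0.25-1$. With five, at most one exceeds $1/4$ and some item has size at most $1/5$, so $X(B)\le0.335+0.75+0.2-1$. All three bounds are below $0.29$.

*One medium item $y$ and two or three small items.* With two small items, $X(B)\le0.507+2(0.335)-1<0.18$. With three, at most one of them exceeds $1/4$. Adding the bounds on $w+t$ gives $X(B)<0.3$ in rows 1 and 2. It does so also in row 3, unless one small item exceeds $1/4$ and the other two, $z$ and $z'$, exceed $1/5$.

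In that situation, $\hat y<0.35$, so two copies of $y$ and one of $z$ have total size below $0.9$. Hence $w(z)\le1-2w(y)$, and likewise for $z'$. If $w(y)\le0.4$, then $X(B)\le0.436+0.335+0.5-1<0.28$. Otherwise, $z$ and $z'$ weigh less than $0.2$ and have no tax, so $X(B)\le0.5+0.335+0.4-1<0.24$.

*One large item and two small items.* The smaller small item $z$ has size below $1/4$, so $w(z)+t(z)\le1/4$.

- If the large item is first, Lemma 4(3) gives $X(B)\le w(z)+t(z)+t_S\le0.295$.
- If a small item is first and $x_2$ is high, Lemma 4(1) gives $(1-\mu(x_1))e\le(1-\mu(x_1))w(x_1)\le\lambda$. By Lemma 4(4), $X(B)\le\lambda+t_L+t_S\le0.309$.
- If a small item is first and $x_2$ is low, then $\mathrm{ch}(x_2)\le0$. By Lemma 4(3), $e+\mathrm{ch}(x_1)\le\varphi$. This quantity is also at most $1/4$, by Lemma 4(3) if $z\ne x_1$ and by Lemma 4(1) if $z=x_1$. Since $t_S<t_L$, we get $X(B)\le\min\{\varphi,1/4\}+t_L\le0.307$.

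*Two medium items and a small item $a$.* In rows 1 and 2, $X(B)\le2(0.507)+0.261-1<0.28$. In row 3, suppose that $X(B)>0.31$, and put $\alpha=w(a)$. Then $\alpha+t(a)>0.31$, so $\alpha>0.265$. Each medium item has $w+t>0.475$, so its weight exceeds $0.439$ and its multiplier exceeds $1/4$.

Suppose that a medium item $y$ is first, with weight $\eta$ and multiplier $\mu$. The list of the contexts of $y,a,a$ is safe for $\hat y$ by (S2). Hence $\mathrm{ch}(y)\le\mu(1-\eta-2\alpha)$. Using (6), we obtain
$$X(B)\le\alpha+t(a)-(1-\mu)\bigl(\tfrac12-\eta\bigr)-\mu\bigl(2\alpha-\tfrac12\bigr)\le1.746-2.5\alpha-\lambda/\alpha<0.308 .$$

Suppose that $a$ is first, with multiplier $\mu$, and let $y$ be the smaller medium item. The list of the contexts of $a,y,y$ is safe for $\hat a$ and weighs more than $\alpha+0.878$. Hence
$$X(B)\le\alpha-\mu(\alpha-0.122)=\lambda+0.122\mu<0.26 .$$
Both cases contradict $X(B)>0.31$. ∎

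Together, these lemmas give the upper bound.

**Theorem 1.** *For every $\varepsilon>0$, there is an online algorithm $\mathbb A$ that reads a constant number of advice bits and satisfies*
$$\mathbb A(\sigma)\le(1+\varepsilon)\,\mathrm{OPT}(\sigma)+\sum_{B}g(|B|)+O(1),$$
*where $B$ ranges over the bins of an optimal packing of $\sigma$. In particular, $\mathbb A$ has regret rate $\gamma+\varepsilon$ and is $(1.33+\varepsilon)$-competitive.*

*Proof.* Let $P$ be that optimal packing, and combine Lemma 3, inequality (2) and Lemmas 5–7. The function $g$ is non-decreasing, and none of our modifications increases the number of items in a bin of $P$. The additional bins for containers contribute $O(|P|/k)+O(1)$.

After containers are formed, there are $O(h|P|)$ items. So all other error terms total $O(h^2\delta|P|)+O(1)$. Choosing $k$ and then $\delta$ makes the two errors sum to at most $\varepsilon|P|+O(1)$.

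The final claims follow from $\mathrm{OPT}(\sigma)\le n$ and $g(m)\le\min\{\gamma m,\,0.33\}$. Note that $3\gamma>0.3106$. ∎

## 4 A Matching Lower Bound

We use random sequences in which the role of each item is decided only after it has been packed. The following lemma converts such a sequence into a lower bound on advice.

**Lemma 8.** *Let a sequence of $n$ items be generated by independent bits $\xi_1,\dots,\xi_n$, where the size of item $t$ depends only on the bits before $\xi_t$. Give the items fixed weights with sum $W$. Suppose that each bin has a potential in $[0,2]$, determined by its items and their bits, such that:*

- *an empty bin has potential 1;*
- *the potential is at least the weight of the items in the bin;*
- *adding item $t$ to a bin where it fits does not increase the potential in expectation over $\xi_t$.*

*Then, for fixed $\delta>0$, an algorithm that reads at most $\delta^2n/2$ bits opens at least $W-\delta n$ bins with probability $1-o(1)$, whatever advice it is given.*

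*Proof.* Fix the advice, and let $Z_t$ be the change in potential at step $t$. Summing over the bins used gives $W\le\mathbb A(\sigma)+\sum_tZ_t$. Given the earlier bits, $Z_t$ has non-positive mean and lies in an interval of length 2. By the Azuma–Hoeffding inequality, $\sum_tZ_t>\delta n$ has probability at most $e^{-\delta^2n/2}$. A union bound over the at most $2^{\delta^2n/2}$ advice strings completes the proof. ∎

A *nested sequence* with start $p_1$ and scale $\rho$ is defined by $p_{t+1}=p_t+\xi_t\rho4^{-t}$, where $\xi_t=\pm1$. For $t'>t$, the difference $p_{t'}-p_t$ has sign $\xi_t$, and its absolute value lies between $\frac23\rho4^{-t}$ and $\frac43\rho4^{-t}$.

A *stream* is built from a nested sequence close to $0.35$. Its $t$th item is either *medium*, of size $p_t$, or *large*, of size $1-p_t$, according to a fixed pattern. Call a medium item *good* if $\xi_t=1$, and a large item *good* if $\xi_t=-1$. All other items are *bad*. A medium and a large item fit together exactly when the earlier one is good. In contrast to the adversary of [6], the algorithm must make a guess for items of both kinds.

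Let medium items have weight $\eta$ and be good with probability $q_M$. Let large items have weight $\omega\ge\eta$ and be good with probability $q_L$. Define potentials as follows:

- a bin with a single good item has potential $\eta+\omega$;
- a bin with a single bad medium item has potential $2\eta$;
- any other non-empty bin has potential equal to its weight.

These satisfy the conditions of Lemma 8, provided that
$$q_M(\eta+\omega)+(1-q_M)\,2\eta\le1,\qquad\omega+q_L\eta\le1.\tag{8}$$

**Theorem 2.** *Let $\varepsilon>0$ and let $n$ be sufficiently large. For every algorithm $\mathbb A$ that reads at most $\varepsilon^2n/8$ bits, there is a sequence $\sigma$ of $n$ items, all larger than $1/3$, with $\mathrm{OPT}(\sigma)=n/2+o(n)$ and*
$$\mathbb A(\sigma)\ge\mathrm{OPT}(\sigma)+(\gamma-\varepsilon)n .$$

*Proof.* Take a stream with start $0.35$ and scale $10^{-3}$ in which medium and large items alternate. Let
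$$q_M=2-\sqrt2,\qquad q_L=\sqrt2-1,\qquad\eta=\frac{\sqrt2}4,\qquad\omega=\frac{2+\sqrt2}4 .$$
Both conditions in (8) hold with equality, and $W=n/2+\gamma n-O(1)$.

Since $q_M+q_L=1$, good medium items and bad large items occur at the same rate. So do good large items and bad medium items. By Hoeffding's inequality, with probability $1-o(1)$, the corresponding counts differ by $O(\sqrt{n\log n})$ in every prefix. Greedily pairing each good item with a later bad item of the other kind then leaves $o(n)$ items unpaired. Hence $\mathrm{OPT}(\sigma)=n/2+o(n)$. Lemma 8 with $\delta=\varepsilon/2$ gives the claim. ∎

Theorems 1 and 2 locate the threshold exactly.

**Corollary 1.** *A constant number of advice bits suffices for every regret rate above $(\sqrt2-1)/4$, and $\Omega(n)$ bits are necessary for every smaller rate. On sequences with $n\le2\,\mathrm{OPT}(\sigma)$, and also on sequences whose items all exceed $1/3$, the same holds for the competitive ratio, with threshold $(1+\sqrt2)/2$.*

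One might expect $(1+\sqrt2)/2=1.207106\ldots$ to be the threshold for the competitive ratio on all sequences. A small number of bins with three items shows that it is not.

**Theorem 3.** *Every $1.20712$-competitive algorithm for online bin packing reads $\Omega(n)$ bits of advice.*

*Proof.* For a large integer $k$, let $N=41k$ and $\rho=10^{-3}$. The input has three parts, generated with independent bits.

1. First come $N$ *tiny* items $f_1,\dots,f_N$, from a nested sequence with start $0.14$ and scale $\rho$.
2. Next come $N$ *half* items $r_1,\dots,r_N$, from a nested sequence with start $0.51$ and scale $\rho$.
3. Last comes a stream with start $1-f_{N+1}-r_{N+1}$ and scale $\rho4^{-N-1}$. It consists of $k$ groups, each with $2100$ medium items followed by $2059$ large ones.

A tiny or half item is good if its bit is $1$. This has probability $0.23$ for tiny items and $0.77$ for half items. In the stream, $q_M=0.58$ and $q_L=29/71$. All sizes are within $0.001$ of $0.14$, $0.51$, $0.35$ or $0.65$.

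The bounds on nested sequences give two facts. If $f_t$ and $r_{t'}$ are both bad, then no medium item fits with them. If $t\ne t'$ and the item with the smaller index is good, then every medium item fits with them.

As in Theorem 2, with probability $1-o(1)$, all but $o(k)$ tiny and half items can be paired in the second way. In expectation, each group of the stream has $1218$ good medium items, $1218$ bad large items, $841$ good large items and $882$ bad medium items. Pairing within the stream therefore leaves $41k\pm o(k)$ medium items, which complete the pairs of tiny and half items. Hence $\mathrm{OPT}(\sigma)\le2100k+o(k)$.

Give tiny items weight $w=1/16$ and half items weight $0.645$, and let $\eta=0.355$ and $\omega=0.855$. Then (8) holds with equality. Bins containing only stream items keep their earlier potentials. A bin whose first item is a half item can receive at most one more item, a medium one, and has potential 1. A bin whose first item is tiny has the following potential:

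- $1+w$, if it holds just a good tiny item, or if its second item is a half item and the two are not both bad;
- $1+w-\eta$, if it holds a bad tiny item and a bad half item;
- $1+w-0.23\eta=0.98085$, if it holds just a bad tiny item;
- $2w+\omega=0.98$ in all other cases.

In the last case, the weight of the bin is at most
$$\max\{2w+\omega,\ 3w+0.645,\ 2w+2\eta,\ 4w+\eta,\ 7w\}=0.98 .$$
So every potential bounds the weight of its bin.

Opening a bin with a tiny item gives expected potential $0.23(1.0625)+0.77(0.98085)<1$. Adding a half item to a single bad tiny item preserves the expected potential. No other addition to a bin that starts with a tiny item increases its potential. Thus Lemma 8 applies, with
$$W=\bigl(41(0.7075)+2100(0.355)+2059(0.855)\bigr)k=2534.9525\,k .$$
Since $2534.9525/2100>1.20712$, a sufficiently small $\delta$ proves the theorem. ∎

## 5 Concluding Remarks

The number of extra bins per item under sublinear advice is now known exactly. The best competitive ratio on unrestricted sequences remains open, and our bounds place it between $1.20712$ and $1.33$. We tuned the analysis of bins with three or more items only as far as the regret rate requires, and our plans branch only on their first item. We conjecture that plans that branch on every item give a ratio below $1.21$.

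It would also be interesting to determine the regret rate for $\beta n$ bits of advice, and to reduce the number of bits in Theorem 1, which is exponential in a polynomial of $1/\varepsilon$.
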